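\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\A}{\mathbb A}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\GL}{\mathrm{GL}}\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Ad}{\mathrm{Ad}}\newcommand{\ad}{\mathrm{ad}\,}\newcommand{\St}{\mathrm{St}}
\newcommand{\ord}{\operatorname{ord}}\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}\newcommand{\tp}{\tilde\pi}
\newcommand{\bn}{\mathbf n}\newcommand{\bt}{\mathbf t}\newcommand{\bw}{\mathbf w}
\newcommand{\bu}{\mathbf u}\newcommand{\cU}{\mathcal U}\newcommand{\cJ}{\mathcal J}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
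\theoremstyle{remark}\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A central value formula for arbitrary newforms]{Pullbacks of Saito--Kurokawa lifts and a degree 6 central value formula for arbitrary newforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an explicit formula for the central value of $L(f\otimes\Ad(g),s)$ for all elliptic newforms $f$ and $g$, with $f$ of trivial character. The two levels, the two weights and the character of $g$ are arbitrary. In the balanced range the formula involves the pullback of a Saito--Kurokawa lift of paramodular type, and in the unbalanced range a Rankin--Cohen bracket. This removes the hypotheses from the formulas of Ichino, Pal--de Vera-Piquero and Chen.
\end{abstract}
\maketitle

\section{Introduction}

Ichino \cite{Ic} showed that, in level one, the pullback of a Saito--Kurokawa lift to $\mathcal H\times\mathcal H$ computes central values of $L$-series for $\GL_2\times\GL_3$. In this paper we extend his identity to all newforms.

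Let $k\ge1$ and $\ell\ge0$ be integers. Let $f\in S_{2k}^{new}(\Gamma_0(N_f))$ and $g\in S^{new}_{\ell+1}(\Gamma_0(N),\chi)$ be normalized newforms, and let $M$ be the conductor of $\chi$. The completed $L$-series
\[
\Lambda(f\otimes\Ad(g),s)=\Gamma_\C(s)\,\Gamma_\C(s+\ell)\,\Gamma_\C\bigl(s-\min(\ell,2k-1-\ell)\bigr)\,L(f\otimes\Ad(g),s)
\]
has its centre at $s=k$, and a sign $\varepsilon(f\otimes\Ad(g))\in\{\pm1\}$. The weights are \emph{balanced} if $\ell\ge k$. We put $\nu=\ell-k$ in that case, and $\nu=k-1-\ell$ otherwise.

Pal and de Vera-Piquero \cite{PV1} computed the central value when $\ell=k$ is odd, $N_f=N$ is odd and square-free, and at each $p\mid M$ the $p$-part of $\chi$ is odd and $f$ has root number $-1$. For trivial $\chi$, odd $\ell\ge k$ were treated by Xue \cite{Xu} in level one and by Chen \cite{Ch} in odd square-free level. In \cite{PV2}, $N$ may be a proper divisor of the odd square-free $N_f$, under a condition on Atkin--Lehner signs, and Anamby and Das \cite{AD} extend this to a full basis of oldforms. See also \cite{Ag} for Hilbert newforms, and \cite{CC} for a different integral representation. To our knowledge, all earlier formulas of this kind require square-free levels.

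The new feature here is that the Jacobi form underlying the lift has level exactly $N$ and an \emph{index} $t$ that absorbs the remaining ramification. Twisting $g$ does not change $\Ad(g)$, so we assume without loss of generality that $g$ has minimal level among its twists. Put $c_p=\ord_pN_f$ and $n_p=\ord_pN$. The component of $g$ at $p$ is then unramified (U), an unramified twist of Steinberg (St), a ramified principal series (P), or supercuspidal (Sc). We choose $t=\prod p^{e_p}$ and define $C(f,g)=\prod_pC_p$ by the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|l}
\text{type}&\text{condition}&e_p&\qquad C_p\\\hline
\mathrm U&p\nmid NN_f&0&1\\
\mathrm U&p\nmid N,\ p\mid N_f&c_p&1+p^{-1}\\
\St&n_p=1,\ p\nmid M,\ p\nmid N_f&0&(p+1)^2p^{-1}-a_f(p)^2p^{1-2k}\\
\St&n_p=1,\ p\nmid M,\ p\mid N_f&c_p-1&(p+1)^2p^{-1}\\
\mathrm P&n_p=\ord_pM\ge1&\ge\max(n_p,c_p-n_p)&(p+1)p^{n_p-1}\mathcal L_p\\
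\mathrm{Sc}&\text{all other }p,\ n_p\text{ odd}&>\max(c_p,n_p,4)&(p+1)p^{(n_p-1)/2}\mathcal L_p\\
\mathrm{Sc}&\text{all other }p,\ n_p\text{ even}&>\max(c_p,n_p,4)&p^{n_p/2}\mathcal L_p
\end{array}
\]
Here $\mathcal L_p=L_p(f\otimes\Ad(g),k)/E_p(f)$, where $L_p$ is the Euler factor and
\[
E_p(f)=(1+p^{-1})^{-1}\sum_{j\ge0}|a_f(p^j)|^2p^{-2kj}.
\]

In Section \ref{s:mf} we define a space $\cJ_t$ of Jacobi forms $\varphi$ of index $t$, level $N$ and character $\chi$. They correspond to $f\otimes\chi$ under the Shimura correspondence and satisfy a linear condition at each $p\mid N$. We write $h_\mu$ for the forms of weight $k+1/2$ in the theta expansion of $\varphi$. If $\ell\ge k$, then $\varphi$ has a Saito--Kurokawa lift $F$, and $D_\nu F$ denotes its pullback after a differential operator of order $\nu$. For $\nu=0$ this is just $F(\diag(z,z'/t))$.

\begin{theorem}\label{main}
Let $f$, $g$ and $t$ be as above.
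\begin{itemize}
\item[i)] If $\varepsilon(f\otimes\Ad(g))=-1$, then $\cJ_t=0$ and the central value vanishes. If $\varepsilon(f\otimes\Ad(g))=+1$, then $\dim\cJ_t=1$, provided that $e_p$ has the correct parity at each prime in the last row of the table. At each such prime exactly one parity is correct, and it depends only on the components of $f$ and $g$ at $p$. If some parity is wrong, $\cJ_t=0$.
\item[ii)] Let $0\neq\varphi\in\cJ_t$. If $\ell\ge k$, then
\begin{equation}\label{bal}
\Lambda(f\otimes\Ad(g),k)=2^{k+2\ell+1}\,t^{-\nu}\,C(f,g)\,\frac{\ip ff}{\ip\varphi\varphi}\,\frac{|\ip{D_\nu F}{g\times g}|^2}{\ip gg^2}.
\end{equation}
If $\ell<k$, and $g^*=\sum\overline{a_g(n)}q^n$, then
\begin{equation}\label{unbal}
\Lambda(f\otimes\Ad(g),k)=2^{k+2\ell+1}\,t^{-\nu}\,C(f,g)\,\frac{\ip ff}{\ip\varphi\varphi}\,\Bigl|\sum_{\mu\bmod 2t}\ip{[g^*,\theta_\mu]_\nu}{h_\mu}\Bigr|^2.
\end{equation}
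\end{itemize}
\end{theorem}

\begin{rem}\label{compare}
Assume the hypotheses of \cite{PV1}, and let $h=\sum c(n)q^n$ be the half-integral weight form used there. We may take $t=M$ and $\varphi=\sum c(4Mn-r^2)q^ne(rw)$. Then $\ip\varphi\varphi=2^{\#\{p\mid M\}}(4M)^k\ip hh$, and $C_p=(p+1)^3p^{-2}$ for $p\mid M$. For $M=1$, \eqref{bal} is exactly the formula of \cite{PV1}, and for $N=1$ it is Ichino's.

For $M>1$ we obtain the formula of \cite{PV1} with $M^{-1-k}$ in place of the $M^{3-k}$ of the preprint version. Two normalizations in the last step of their proof account for the difference. With $V_Mg(z)=Mg(Mz)$, the pullback of $\mathfrak R_MF$ is $M^{-1}(\mathrm{id}\otimes V_MU_M)F_{|\mathcal H\times\mathcal H}$, and $V_M$ multiplies Petersson products by $M^{1-k}$.
\end{rem}

\begin{rem}
At primes of type P or Sc we do not claim that the exponents $e_p$ are minimal. Nor do we give a closed expression for the correct parity; one of two consecutive values of $e_p$ always works.
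\end{rem}

When $N=1$, the form $\varphi$ is the Jacobi newform of index $N_f$ attached to $f$ in \cite{SZ}, and $F$ is its paramodular lift. This case has the following application.

\begin{corollary}\label{cor}
Let $f$ be a newform of weight $2k$, any level $N_f$, trivial character and root number $-1$. Then $L(f\otimes\Ad(g),k)\ne0$ for some eigenform $g$ of level one and weight between $k+1$ and $k+1+2N_f$.
\end{corollary}

As in \cite{PV1}, we start from Qiu's decomposition of an $\SL_2$-period \cite{Qi}. The local periods, however, are computed differently. We treat the metaplectic representation and the Weil representation together, as one representation of $\SL_2(\Q_p)$. Waldspurger's theta integral then reduces the non-cuspidal cases to the newform theory of $f$, and Schur orthogonality handles the supercuspidal case. The method works for every local type of $f$, and for $p=2$.

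\subsection{Outline of the paper}
Sections \ref{s:mf} and \ref{s:af} describe $\cJ_t$ in classical and in automorphic terms. Section \ref{s:main} proves Theorem \ref{main} and Corollary \ref{cor}, granting the values of the local periods. Section \ref{s:theta} develops the local tools, and Sections \ref{s:ust}--\ref{s:inf} compute these periods.

\subsection{Notation and measures}
We write $e(z)=e^{2\pi iz}$, $q=e(z)$, $y=\mathrm{Im}\,z$, $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$ and $(a)_j=\Gamma(a+j)/\Gamma(a)$. Petersson products are divided by the index of the group in $\mathrm{PSL}_2(\Z)$. Let $\psi$ be the standard character of $\A/\Q$, and let $\pi$ and $\tau$ be the unitary automorphic representations attached to $f$ and $g$. They are tempered at all places.

In $\SL_2$ and its double cover we use $\bn(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$, $\bt(a)=\diag(a,a^{-1})$ and $\bw=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The upper and lower unipotent subgroups are $U$ and $U^-$. At a prime $p$ we put $G=\SL_2(\Q_p)$, $K=\SL_2(\Z_p)$ and $I=K_0(p)$, where $K_0(p^n)\subset K$ is the usual congruence subgroup. Its analogue in $\PGL_2(\Z_p)$ is $K_0'(p^n)$.

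The groups $\Z_p$, $\Z_p^\times$ and $K$ have volume $1$. On $\SL_2(\R)$ we use $y^{-2}dx\,dy\,dk$ with $\vol(\mathrm{SO}(2))=\pi$. The Tamagawa measure on $\SL_2(\A)$ is the product of these measures, each finite factor being multiplied by $1-p^{-2}$. Global norms are taken with Tamagawa measures on $[\SL_2]$, $[\PGL_2]$ and $\A$.

\section{Modular forms}\label{s:mf}

\subsection{Jacobi forms}
Let $\theta_\mu(z,w)=\sum_{r\equiv\mu\,(2t)}q^{r^2/4t}e(rw)$. We consider functions
\[
\varphi(z,w)=\sum_{\mu\bmod2t}H_\mu(z)\theta_\mu(z,w),\qquad
H_\mu=\begin{cases}h_\mu&\text{if }\ell\ge k,\\ y^{k+1/2}\,\overline{h_\mu}&\text{if }\ell<k,\end{cases}
\]
where the $h_\mu$ are holomorphic cusp forms of weight $k+1/2$. We require $\varphi$ to transform under $\Gamma_0(N)\ltimes\Z^2$ as a Jacobi form of index $t$ and character $\chi$, with weight $k+1$ if $\ell\ge k$ and weight $-k$ if $\ell<k$. In the first case $\varphi$ is a Jacobi cusp form \cite{EZ}. In the second, $y^{-k-1/2}\varphi$ is a skew-holomorphic one. We set
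\[
\ip\varphi\varphi=(4t)^{-1/2}\sum_\mu\ip{h_\mu}{h_\mu}.
\]

Put $g^\natural=g$ if $\ell\ge k$. If $\ell<k$, put $g^\natural(z)=y^{\ell+1}g(-\bar z)$, which has weight $-\ell-1$. The space $\cJ_t$ consists of those $\varphi$ that satisfy the following conditions.
\begin{itemize}
\item[(J0)] The $H_\mu$ lie in the sum of the members of the Waldspurger packet of $\pi$ with respect to $\psi^{-t}$. This is the precise meaning of ``$\varphi$ corresponds to $f\otimes\chi$''.
\item[(J1)] If $p$ has type St, the trace of $\varphi$ to $\Gamma_0(N/p)$ is zero.
\item[(J2)] If $p$ has type P, then $h_\mu=0$ whenever $p\mid\mu$.
\item[(J3)] If $p$ has type Sc, every finite linear relation $\sum a_\gamma\,g^\natural|\gamma=0$, with $\gamma\in\SL_2(\Z[1/p])$ congruent to $1$ modulo $N/p^{n_p}$, also holds with $\varphi$ in place of $g^\natural$.
\end{itemize}

\subsection{Differential operators}
For $\delta>0$, define Gegenbauer polynomials, monic in $r$, by
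\[
(1-rX+mX^2)^{-\delta}=\sum_{j\ge0}\frac{(\delta)_j}{j!}P^\delta_j(r,m)X^j.
\]
If $\ell\ge k$ and $\varphi=\sum c(n,r)q^ne(rw)$, then by \cite[\S3]{EZ}
\[
D_\nu\varphi=\sum_{n,r}P^k_\nu(r,tn)\,c(n,r)\,q^n\in S_{\ell+1}(\Gamma_0(N),\chi).
\]
If $\ell<k$, we use the Rankin--Cohen brackets of weight $k+1/2$,
\[
[g^*,\theta_\mu]_\nu=\sum_{n\ge1}\ \sum_{r\equiv\mu\,(2t)}P_\nu^{\ell+1/2}\bigl(r,tn+r^2/4\bigr)\,\overline{a_g(n)}\,q^{n+r^2/4t}.
\]

\subsection{Saito--Kurokawa lifts}
Let $\ell\ge k$. The lift of $\varphi$ is
\[
F\begin{pmatrix}z&w\\w&z'\end{pmatrix}=\sum_{n,r,m}A(n,r,m)\,e(nz+rw+mtz'),\qquad
A(n,r,m)=\sum_{a\mid(n,r,m)}\chi(a)a^k\,c\Bigl(\frac{nm}{a^2},\frac ra\Bigr),
\]
with $\chi(a)=0$ for $(a,N)>1$. By \cite[Theorem 2.2]{CG}, $F$ is a Siegel cusp form of weight $k+1$, with character, for the level $N$ Hecke subgroup of the paramodular group of level $t$. For $t=1$ it is the Maass lift. We put
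\[
D_\nu F(z,z')=\sum_{n,r,m}P^k_\nu(r,tnm)A(n,r,m)\,e(nz+mz').
\]

\begin{lemma}\label{pull}
We have $\ip{D_\nu F}{g\times g}=\ip{D_\nu\varphi}g\,\ip gg$.
\end{lemma}
\begin{proof}
Since $P_\nu^k(ar,a^2m)=a^\nu P^k_\nu(r,m)$, we have $D_\nu F=\sum_{m\ge1}(T_mD_\nu\varphi)(z)\,e(mz')$. Here $T_m$ are the Hecke operators on $S_{\ell+1}(\Gamma_0(N),\chi)$. They preserve both $\C g$ and its orthogonal complement, which is spanned by the oldforms and the other newforms. Pairing with $g$ in the variable $z$ therefore gives $\ip{D_\nu\varphi}g\,g(z')$.
\end{proof}

\section{Automorphic forms and representations}\label{s:af}

\subsection{Weil representations and Waldspurger packets}
Let $\omega$ be the Weil representation attached to $\psi$ and the quadratic form $r^2/4t$. Locally it acts on $\mathcal S(\Q_v)$ by
\[
\omega(\bn(b))\phi(r)=\psi(br^2/4t)\phi(r),\qquad\omega(\bt(a))\phi(r)=\gamma(a)|a|^{1/2}\phi(ar),
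\]
where $|\gamma(a)|=1$, and $\bw$ acts as a Fourier transform with kernel $\psi(rr'/2t)$. At a prime $p$, the Jacquet module $\omega_U$ is the line given by evaluation at $0$. The subspace
\[
\omega_0=\mathcal S(\Z_p/2t\Z_p)=\{\phi:\ \phi\text{ and }\omega(\bw)\phi\text{ are supported in }\Z_p\}
\]
is stable under the inverse image of $K$.

Waldspurger packets are always taken with respect to $\psi^{-t}$. We use the following known facts.
\begin{itemize}
\item[(W1)] \cite{W1,W2} The packet of $\pi_v$ is $\{\tp_v^+,\tp_v^-\}$ if $\pi_v$ is square-integrable, and $\{\tp_v^+\}$ otherwise. Its members are tempered. Only $\tp_v^+$ has a Whittaker functional for $\psi_v^{-1/4t}$. At infinity, $\tp^-_\infty$ and $\tp^+_\infty$ are the discrete series of extreme weights $k+1/2$ and $-k-1/2$. The product $\otimes_v\tp_v^{\epsilon_v}$ is cuspidal automorphic if and only if $\prod_v\epsilon_v=\varepsilon(1/2,\pi)$, and it then has multiplicity one.
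\item[(W2)] \cite{W1,W2}, \cite[Theorem 8.1]{GS}, \cite{GT} The full theta lift of $\tp_p^+$ to $\PGL_2(\Q_p)$ is $\pi_p$. If $\pi_p$ is unramified, then $\tp_p^+$ is induced from $\gamma^{-1}$ times an unramified character. The character $|a|^2$ occurs in $(\tp_p)_U\otimes\omega_U$ (unnormalized Jacquet modules) only if $\pi_p=\St$ and $\tp_p=\tp_p^-$, and it is then the whole module. We call this the \emph{exceptional case}.
\item[(W3)] \cite[\S2]{BM} Each $\tp_p$ has $\psi^\xi$-Whittaker functionals $\lambda_\xi$, for $\xi\in\Q_p^\times$, some of them zero, such that
\[
\ip h{h'}=\int\lambda_\xi(h)\overline{\lambda_\xi(h')}\,d\xi,
\]
and such that $\lambda_\xi\circ\tp_p(\bt(a))$ equals $|a|\lambda_{a^2\xi}$ times a scalar of modulus one. Temperedness gives $\lambda_\xi(h)\ll_\epsilon|\xi|^{-\epsilon}$ for small $\xi$.
\item[(W4)] \cite{GG,P1,P2}, see also \cite{At}. Let $\tau_p$ be supercuspidal. Then $\mathrm{Hom}_G(\tau_p,\tp_p^\epsilon\otimes\omega)$ has dimension one if $\epsilon=\varepsilon(1/2,\pi_p\otimes\tau_p\otimes\tau_p^\vee)$, and is zero otherwise.
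\end{itemize}

\subsection{Jacobi forms as vectors}
Let $\mathbf H_\mu$ be the adelization of $H_\mu$, and let $\phi_\infty(r)=e^{-\pi r^2/2t}$. The form $\varphi$ corresponds to the vector $\sum_\mu\mathbf H_\mu\otimes\mathbf 1_{\mu+2t\hat\Z}\otimes\phi_\infty$, see \cite[Chapter 7]{BS}. The squared norm of this vector is $\frac3\pi\ip\varphi\varphi$. The adelization of $g^\natural$ lies in $\tau$ and has squared norm $\frac6\pi\ip gg$. Its component at $p$ is a newvector $v_p$.

At a prime $p$, the product $\rho=\tp_p\otimes\omega$ is a representation of $G$. We view its vectors as functions $u\colon\Q_p\to\tp_p$. Let $\cU(\tp_p)$ be the space of $u\in\tp_p\otimes\omega_0$ that transform under $K_0(p^{n_p})$ as $v_p$ does and that satisfy:
\begin{itemize}
\item in type St, $\int_K\rho(k)u\,dk=0$;
\item in type P, $u$ is supported on $\Z_p^\times$;
\item in type Sc, $u=\iota(v_p)$ for some $\iota\in\mathrm{Hom}_G(\tau_p,\rho)$.
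\end{itemize}
These conditions translate (J1)--(J3). For the last one, use strong approximation and the semisimplicity of $\tau_p|_G$. Hence
\begin{equation}\label{dict}
\cJ_t\simeq\bigoplus_{\tp}\bigotimes_p\cU(\tp_p).
\end{equation}
The sum is over the automorphic members of the packet with $\tp_\infty=\tp_\infty^-$ if $\ell\ge k$, and with $\tp_\infty=\tp_\infty^+$ if $\ell<k$.

\section{The main result}\label{s:main}

\subsection{Qiu's formula}
Define a linear form on $\tp\otimes\omega\otimes\bar\tau$ by $\mathcal Q(h\otimes\phi\otimes\bar v)=\int_{[\SL_2]}h\,\Theta_\phi\,\bar v$, where $\Theta_\phi$ is the theta series of $\phi$. For $\bu=\otimes_v\bu_v$ in this space, the local periods are
\[
\alpha_v=\|\bu_v\|^{-2}\int_{\SL_2(\Q_v)}\ip{x\bu_v}{\bu_v}\,dx.
\]
Put $\epsilon_v=\varepsilon(1/2,\pi_v\otimes\tau_v\otimes\tau_v^\vee)$. We use \cite[Proposition 4.1 and Theorem 4.5]{Qi}, in the normalization of \cite[\S6.1]{PV1}. It states that if $\tp=\otimes_v\tp_v^{\epsilon_v}$ is automorphic and $S$ is a large finite set of places containing $\infty$, then
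\begin{equation}\label{qiu}
\frac{|\mathcal Q(\bu)|^2}{\|\bu\|^2}=\frac14\,\frac{L^S(1/2,\pi\times\ad\tau)}{L^S(1,\ad\pi)L^S(1,\ad\tau)}\ \alpha_\infty\prod_{p\in S}(1-p^{-2})\alpha_p.
\end{equation}
This includes the case of a vanishing central value, where $\mathcal Q=0$. It is an identity of hermitian forms, so the $\bu_v$ need not be pure tensors. The agreement with Ichino's formula in Remark \ref{compare} confirms the constant for our measures.

\subsection{The central value formula}
Define $E_p(g)$ in the same way as $E_p(f)$, with $\ell+1$ in place of $2k$. Sections \ref{s:ust} and \ref{s:psc} prove the following.

\begin{proposition}\label{local}
Let $e_p$ be as in the table. Then $\cU(\tp_p^{\epsilon_p})$ is a line, and $\cU(\tp_p)=0$ for the other member of the packet, if there is one. In the last row of the table this holds for exactly one parity of $e_p$, and all the spaces vanish for the other parity. For $0\ne u\in\cU(\tp_p^{\epsilon_p})$ and $\bu_p=u\otimes\bar v_p$,
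\begin{equation}\label{Cp}
(1-p^{-2})\,\alpha_p\,E_p(f)E_p(g)\,C_p=L_p(f\otimes\Ad(g),k).
\end{equation}
\end{proposition}

By \cite{P1,P2}, $\epsilon_p=+1$ in types U and P. In type St, $\epsilon_p=-1$ if and only if $\pi_p=\St$. Finally, $\epsilon_\infty=-1$ if and only if $\ell\ge k$.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{local}, only $\tp=\otimes_v\tp_v^{\epsilon_v}$ can contribute to \eqref{dict}. We have $\prod_v\epsilon_v=\varepsilon(1/2,\pi)\,\varepsilon(f\otimes\Ad(g))$. By (W1), $\tp$ is therefore automorphic exactly when $\varepsilon(f\otimes\Ad(g))=+1$. This proves i).

For ii), let $\bu$ have the finite components given by $\varphi$ and $g^\natural$, and the archimedean component of Section \ref{s:inf}. Put $\mathcal P=\ip{D_\nu\varphi}g$ if $\ell\ge k$, and $\mathcal P=\sum_\mu\ip{[g^*,\theta_\mu]_\nu}{h_\mu}$ if $\ell<k$. By Proposition \ref{arch},
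\[
\mathcal Q(\bu)=\frac3\pi\mathcal P,\qquad\|\bu\|^2=\frac{18}{\pi^2}\,\varrho\,\ip\varphi\varphi\ip gg,\qquad
\varrho=\Bigl(\frac t{4\pi}\Bigr)^\nu\frac{\nu!\,(2\delta)_\nu}{(\delta)_\nu},\qquad\alpha_\infty=\frac{4\pi^2}{\delta+\nu},
\]
with $\delta=k$ if $\ell\ge k$, and $\delta=\ell+1/2$ otherwise.

Rankin's formula states that $\sum|a_g(n)|^2n^{-s}$ has residue $\frac3\pi(4\pi)^{\ell+1}\ip gg/\ell!$ at $s=\ell+1$. Equivalently,
\[
L^S(1,\ad\tau)\prod_{p\in S}E_p(g)=\frac\pi2\,\frac{(4\pi)^{\ell+1}}{\ell!}\ip gg,
\]
and likewise for $f$. Inserting these identities and \eqref{Cp} in \eqref{qiu} gives
\[
L(f\otimes\Ad(g),k)=\frac{(4\pi)^{2k+\ell+1+\nu}}{8\,t^\nu\,\nu!}\cdot\frac{(\delta)_{\nu+1}}{\Gamma(2k)\,\ell!\,(2\delta)_\nu}\cdot C(f,g)\frac{\ip ff}{\ip\varphi\varphi}|\mathcal P|^2.
\]

If $\ell\ge k$, the middle factor is $1/(\Gamma(k)\Gamma(k+\ell))$, and $2k+\ell+1+\nu=k+2\ell+1$. If $\ell<k$, the middle factor is $2^{2\ell-2k+1}/(\Gamma(k)\Gamma(k+\ell))$ by the duplication formula, and $2k+\ell+1+\nu=3k$. In both cases the gamma factor of $\Lambda$ at $s=k$ is
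\[
8(2\pi)^{-(2k+\ell+1+\nu)}\,\Gamma(k)\Gamma(k+\ell)\,\nu!,
\]
and the constants multiply to $2^{k+2\ell+1}t^{-\nu}$. This gives \eqref{unbal}, and with Lemma \ref{pull} it gives \eqref{bal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $N=1$ and balanced weights, the space $\cJ_{N_f}$ does not depend on $g$. It is a line by \eqref{dict}, Section \ref{s:U} and (W1), because $f$ has root number $-1$. Let $\varphi$ span it.

For generic $z$, the function $\varphi(z,\cdot)$ has $2N_f$ zeros modulo $\Z z+\Z$ \cite[Theorem 1.2]{EZ}. So $\varphi$ vanishes along $w=0$ to some exact order $\nu\le2N_f$. Since $P_\nu^k$ is monic in $r$, the cusp form $D_\nu\varphi$ is a non-zero multiple of the leading Taylor coefficient. Thus $\ip{D_\nu\varphi}g\ne0$ for some eigenform $g$ of weight $k+1+\nu$. Now apply Lemma \ref{pull} and \eqref{bal}.
\end{proof}

\section{Local integrals and the theta correspondence}\label{s:theta}

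Until the end of Section \ref{s:psc} we fix a prime $p$ and drop it from the notation. Thus $c=c_p$, $n=n_p$, $e=e_p$ and $v=v_p$. We also write $\kappa=1-p^{-1}$ and $\varepsilon(\pi)=\varepsilon(1/2,\pi)$. With $X=p^{-s}$, put
\[
L(X)=L(s+1/2,\pi)=\frac1{(1-\beta_1X)(1-\beta_2X)}.
\]
If $c=0$, then $\beta_1\beta_2=p^{-1}$ and $|\beta_i|=p^{-1/2}$. If $c\ge1$, then $\beta_2=0$ and we write $\beta=\beta_1$. In that case $\beta=-\varepsilon(\pi)/p$ for $c=1$, and $\beta=0$ for $c\ge2$. Moreover $\beta=1/p$ if and only if $\pi=\St$. Summing geometric series gives
\begin{equation}\label{Ef}
E_p(f)=\frac{1+\beta_1\beta_2}{(1+p^{-1})(1-\beta_1\beta_2)(1-\beta_1^2)(1-\beta_2^2)}.
\end{equation}

\subsection{A Rankin--Selberg integral}
Let $\lambda=\lambda_{-1/4t}$, which is non-zero if and only if $\tp=\tp^+$. For $u\in\rho$, define a function on $U\backslash G$ and its Mellin transform by
\[
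R_u(x)=\lambda\bigl((\rho(x)u)(1)\bigr),\qquad M_u(X)=\int_{\Q_p^\times}R_u(\bt(a))|a|^{s-1}d^\times a.
\]
By (W3), $R_u(\bt(a))$ equals $|a|^{3/2}\lambda_{-a^2/4t}(u(a))$ up to a scalar of modulus one that is independent of $u$. The matrix coefficients of $\rho$ are $O(\|x\|^{-3/2+\epsilon})$. They are therefore square-integrable, and the integrals in the next lemma converge absolutely. Its second part adapts \cite[Lemma 3.4.2]{MV}.

\begin{lemma}\label{RS}
For $u,u'\in\rho$,
\begin{equation}\label{Uint}
\int_{\Q_p}\ip{\rho(\bn(b))u}{u'}\,db=\kappa\int_{\Q_p^\times}R_u(\bt(a))\overline{R_{u'}(\bt(a))}\,|a|^{-2}d^\times a.
\end{equation}
If $v'$ lies in a unitary principal series of $G$, with $\|v'\|^2=\int_K|v'|^2$, then
\begin{equation}\label{square}
\int_G\ip{\rho(x)u}u\,\overline{\ip{xv'}{v'}}\,dx=\kappa\,\Bigl|\int_{U\backslash G}R_u\overline{v'}\Bigr|^2.
\end{equation}
\end{lemma}
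\begin{proof}
The integral over $b\in p^{-m}\Z_p$ equals
\[
p^m\iint_{\xi+r^2/4t\in p^m\Z_p}\lambda_\xi(u(r))\overline{\lambda_\xi(u'(r))}\,d\xi\,dr.
\]
By smoothness under the torus, there is a constant $B$ such that the integrand does not depend on $\xi$ when $|r|^2>Bp^{-m}$. The remaining region contributes $O(p^{-m/2+\epsilon m})$. Letting $m\to\infty$ gives \eqref{Uint}, since $dr=\kappa|r|d^\times r$.

For \eqref{square}, write $\ip{xv'}{v'}=\int_Kv'(kx)\overline{v'(k)}dk$ and replace $x$ by $k^{-1}x$. The left side becomes $\int_K\int_G\ip{\rho(x)u}{\rho(k)u}\overline{v'(x)}v'(k)\,dx\,dk$. Write $x=\bn(b)\bt(a')k'$, apply \eqref{Uint}, and take $aa'$ as a new variable. The integral then splits into the two conjugate factors.
\end{proof}

\begin{lemma}\label{inj}
Outside the exceptional case, $u\mapsto R_u$ is injective on $\rho^I$. In the exceptional case, $\rho^I$ is a line and generates the Steinberg representation.
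\end{lemma}
\begin{proof}
The group $U$ acts fibrewise on the functions $u\colon\Q_p\to\tp$, so a class in $\rho_U$ vanishes if all its stalks do. The stalk at $r\ne0$ is the space of $\psi^{-r^2/4t}$-coinvariants of $\tp$, and it is detected by $R_u(\bt(r))$. The stalk at $0$ is $\tp_U\otimes\omega_U$. Hence the $G$-module $\rho'=\{u:R_u=0\}$ satisfies $\rho'_U\hookrightarrow\tp_U\otimes\omega_U$.

Iwahori-fixed vectors inject into the Jacquet module \cite{Cas}, so $\rho'^I$ is finite-dimensional. Being unitary, the module that it generates is a direct sum of irreducible representations. These are square-integrable and have Iwahori-fixed vectors, so they are copies of $\St$. As $\St_U=|a|^2$, (W2) shows that there is no copy outside the exceptional case, and at most one in it.

In the exceptional case $\rho'=\rho$. The quotient $|a|^2$ of $\rho_U$ gives a non-zero map from $\rho$ to a principal series whose only irreducible submodule is $\St$. Thus $\rho^I\ne0$.
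\end{proof}

\subsection{The pair $(\widetilde\SL_2,\PGL_2)$}
Let $\tp=\tp^+$. For $j\in\Z$, let $\Phi_j$ be the characteristic function of the set of row vectors $p^j\Z_p\times\Z_p$, and put
\[
Z_j(u)=\int_{U\backslash G}R_u(x)\int_{\Q_p^\times}\Phi_j((0,a)x)\,|a|^{s+1}d^\times a\,dx.
\]
The next lemma rests on the theta integral of \cite{W1}. The functions to which we apply it are local versions of those in \cite{GKZ}.

\begin{lemma}\label{theta}
Let $j\in\Z$ be such that $m=e+j\ge0$.
\begin{itemize}
\item[i)] Let $j\ge0$ and $u\in\tp\otimes\omega_0$. Then $Z_j(u)=0$ if $m<c$, and $Z_j(u)\in\C L(X)$ if $m=c$. If $e=0$, then $Z_1(u)=0$ when $\pi=\St$, and $Z_1(u)\in\C(1+X)L(X)$ when $c=0$.
\item[ii)] Let $m\ge c$, and let $\phi\in\mathcal S(\Z_p/2p^m\Z_p)$ be real with $\phi(1)+\varepsilon(\pi)\phi(-1)\ne0$. There is an $h_\phi\in\tp$ with $\lambda(h_\phi)\ne0$, such that $h_\phi\otimes\phi$ is fixed by every $x\in G$ that fixes $\Phi_j$ and the line $\C\phi$. If $m=c$, then $Z_j(h_\phi\otimes\phi)\ne0$.
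\end{itemize}
\end{lemma}
\begin{proof}
Let $V$ be the space of matrices $Y=\left(\begin{smallmatrix}r/2&-C\\tA&-r/2\end{smallmatrix}\right)$ with the quadratic form $r^2/4t-AC$. Its Weil representation $\Omega$ commutes with the action $\Psi\mapsto\Psi(y^{-1}Yy)$ of $y\in\PGL_2(\Q_p)$. The transform $\hat\Psi(r;A,a)=\int\Psi(A,r,C)\psi(-Ca)\,dC$ identifies $\Omega$ with $\omega\otimes\mathcal S(\Q_p^2)$, where $G$ acts on the second factor by right translation. Put
\[
W_{h,\Psi}(y)=\int_{U\backslash G}\lambda(\tp(x)h)\,\bigl(\Omega(x,y)\Psi\bigr)^\wedge(1;0,1)\,dx.
\]
The integrand has compact support.

Conjugation by $\bn(b)$ sends $(A,r,C)$ to $(A,r-2btA,C-br+b^2tA)$, so $W_{h,\Psi}$ is a $\psi^{-1}$-Whittaker function. The map $(h,\Psi)\mapsto W_{h,\Psi}$ is non-zero, invariant under $\widetilde\SL_2$ and equivariant under $\PGL_2$. By (W2), its image is the Whittaker model of $\pi$. Conjugation by $\diag(a,1)$ sends $(A,r,C)$ to $(aA,r,C/a)$. Therefore, when $\hat\Psi=\phi\otimes\Phi_j$,
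\[
\int_{\Q_p^\times}W_{h,\Psi}(\diag(a,1))|a|^sd^\times a=Z_j(h\otimes\phi).
\]
In this case $\Psi=\phi(r)\mathbf 1_{p^j\Z_p}(A)\mathbf 1_{\Z_p}(C)$. The group $K_0'(p^m)$ preserves the lattice $\{tA\in p^m\Z_p,\ r,C\in\Z_p\}$ and, on it, the class of $r$ modulo $2p^m$. So it fixes $\Psi$ and $W_{h,\Psi}$ whenever $\phi\in\mathcal S(\Z_p/2p^m\Z_p)$.

i) The newvector $W^\circ$ of $\pi$ has level $p^c$ and Mellin transform $L(X)$, which gives the first two claims. If $e=0$, every $\phi\in\omega_0$ is even. For $j=1$, the Atkin--Lehner element $\left(\begin{smallmatrix}0&1\\tp&0\end{smallmatrix}\right)$ then fixes $\Psi$, and hence $W_{h,\Psi}$. If $\pi=\St$, it acts on $W^\circ$ by $-1$. If $c=0$, it interchanges the two oldvectors of level $p$, whose Mellin transforms are $L(X)$ and $XL(X)$. The last two claims follow.

ii) For $W\in\pi$, define $h_{\Psi,W}\in\tp$ by $\ip h{h_{\Psi,W}}=\ip{W_{h,\Psi}}W$. Then $\tp(x)h_{\Psi,W}=h_{\Omega(x)\Psi,W}$, and these vectors span $\tp$. Take $\hat\Psi=\phi\otimes\Phi_j$ and $h_\phi=h_{\Psi,W^\circ}$. The invariance statement holds because $h_{\Psi,W}$ is antilinear in $\Psi$. If $m=c$, then $W_{h_\phi,\Psi}$ is a multiple of $W^\circ$, and it pairs with $W^\circ$ to $\|h_\phi\|^2$. So it only remains to show that $\lambda(h_\phi)\ne0$.

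By $U$-equivariance, the non-zero form $\lambda(h_{\Psi,W})$ depends only on the restriction of $\Psi$ to the quadric $r^2-4tAC=1$. This quadric is the orbit of $Y_0=\diag(1/2,-1/2)$, whose stabilizer is the diagonal torus $T$. Frobenius reciprocity gives
\[
\lambda(h_{\Psi,W})=\int_{T\backslash\PGL_2(\Q_p)}\overline{\Psi(y^{-1}Y_0y)}\;l(\pi(y)W)\,dy
\]
for a non-zero $T$-invariant functional $l$ on $\pi$. Such a functional is a multiple of the Mellin transform at $s=0$ \cite{W1}. Hence $l(W^\circ)\ne0$, and $l(\pi(\bw)W^\circ)=\varepsilon(\pi)l(W^\circ)$ by the local functional equation.

For $Y$ in both the quadric and the lattice, $E=Y+1/2$ is an idempotent of rank one in the Eichler order of level $p^m$. If $m=0$, these form a single orbit under $K_0'(1)$. If $m\ge1$, one of $(1\pm r)/2$ is a unit and the other lies in $p^m\Z_p$. When $(1+r)/2$ is the unit, the first column of $E$ and the second column of $1-E$ form an element of $K_0'(p^m)$ that conjugates $Y$ to $Y_0$. So there are two orbits, those of $Y_0$ and of $-Y_0=\bw^{-1}Y_0\bw$, and they have equal volume. In all cases $\lambda(h_\phi)$ is a non-zero multiple of $\phi(1)+\varepsilon(\pi)\phi(-1)$.
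\end{proof}

We also need the following observation. If $\phi$ is periodic modulo $p^i$, then $\omega(\bw)\phi$ is supported in $2tp^{-i}\Z_p$. Therefore
\begin{equation}\label{lower}
\phi\text{ is fixed by }U^-(p^{2i-e}\Z_p).
\end{equation}

\section{Local periods at primes of type U and St}\label{s:ust}

\subsection{Type U}\label{s:U}
Here $e=c$ and $\cU(\tp)=(\tp\otimes\omega_0)^K$. Lemma \ref{inj} gives $\cU(\tp^-)=0$, so let $\tp=\tp^+$. For $K$-fixed $u$ we have $Z_0(u)=M_u(X)/(1-X/p)$, and $M_u$ determines $R_u$. By Lemmas \ref{inj} and \ref{theta} i), $\dim\cU(\tp)\le1$, and $M_u$ is proportional to $(1-X/p)L(X)$.

Now apply Lemma \ref{theta} ii) with $j=0$ and $\phi=\mathbf 1_{1+2t\Z_p}$. The $K$-average of $h_\phi\otimes\phi$ has the same non-zero $Z_0$, so $\cU(\tp)$ is a line.

By \eqref{square}, the period of a generator against the spherical vector with parameter $X$, $|X|=1$, is
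\[
\alpha(X)=B\,|1-X/p|^2|L(X)|^2
\]
for some constant $B$. This function is the spherical transform of the normalized matrix coefficient of $u$. The inversion formula \cite{Ma} at the identity therefore gives, with $X=e^{i\theta}$,
\[
1=\frac{1+p^{-1}}2\int_0^{2\pi}\alpha(X)\frac{|1-X|^2}{|1-X/p|^2}\frac{d\theta}{2\pi}
=\frac{B\,(1+p^{-1})}{(1-\beta_1\beta_2)(1+\beta_1)(1+\beta_2)}.
\]
Let $X$ be the ratio of the Satake parameters of $\tau$. Then $\alpha_p=\alpha(X)$, $E_p(g)=\kappa^{-1}|1-X/p|^{-2}$ and $L_p(f\otimes\Ad(g),k)=L(1)|L(X)|^2$. By \eqref{Ef}, identity \eqref{Cp} holds with $C_p=(1+p^{-1})/(1+\beta_1\beta_2)$. This is the value in the table.

\subsection{Type St}
Here $e=\max(c-1,0)$, and $\cU(\tp)$ consists of the $I$-fixed vectors of $\tp\otimes\omega_0$ with zero $K$-average.

\subsubsection*{The exceptional case}
Let $u$ span $\rho^I$. By Lemma \ref{inj}, its $K$-average is zero. Both $u$ and $\rho(\bw)u$ are fixed by $U(p\Z_p)$. So if $u'$ is either of them, $\lambda_\xi(u'(r))=0$ unless $\xi+r^2/4t\in p^{-1}\Z_p$. For $|r|>1$, such a $\xi$ lies in the square class of $-1/4t$, because $1+4p\Z_p$ consists of squares. Then $\lambda_\xi=0$. Thus $u$ and $\rho(\bw)u$ are supported in $\Z_p$, and $u$ spans $\cU(\tp^-)$. The formal degree of $\St$ is $p-1$, so $\alpha_p=1/(p-1)$.

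\subsubsection*{The other cases: the test vector}
Lemma \ref{inj} gives $\cU(\tp^-)=0$ outside the exceptional case. So let $\tp=\tp^+$.

A non-zero $u\in\cU(\tp)$ generates under $K$ the Steinberg representation of $\SL_2(\mathbb F_p)$, which has a unique $U(\Z_p)$-invariant functional up to scalars. Hence $R_u(\bt(a)k)=R_u(\bt(a))\sigma(k)$, where $\sigma=1$ on $I$ and $\sigma=-1/p$ on $K\smallsetminus I$. The inner integral in $Z_1$ equals $(1-X/p)^{-1}$ on $I$ and $(X/p)(1-X/p)^{-1}$ on $K\smallsetminus I$. It follows that
\[
Z_1(u)=M_u(X)/(p+1).
\]
By Lemmas \ref{inj} and \ref{theta} i), $\cU(\tp^+)=0$ if $\pi=\St$. Otherwise $\dim\cU(\tp^+)\le1$, and $M_u$ is proportional to $L(X)$ if $c\ge1$ and to $(1+X)L(X)$ if $c=0$.

We show that $\cU(\tp^+)\neq0$ when $\pi\ne\St$. If $c\ge1$, Lemma \ref{theta} ii) applies with $j=1$ and $\phi=\mathbf 1_{1+2t\Z_p}$. The $I$-average of $h_\phi\otimes\phi$ is then non-zero. Its $K$-average vanishes by Lemmas \ref{inj} and \ref{theta} i), since $e<c$. If $c=0$, then by (W2) the $K$-module $\tp\otimes\omega_0$ is induced from the representation $\gamma^{-1}\otimes\omega_0$ of the upper triangular subgroup. That representation contains the trivial one, spanned by $\mathbf 1_{2\Z_p}$. So $\tp\otimes\omega_0$ contains a copy of the function $\sigma$.

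\subsubsection*{The other cases: the period}
Identify $G/I$ with the set of edges of the Bruhat--Tits tree. Let $o$ be the vertex fixed by $K$. The edge fixed by $I$ points from $o$ towards the end fixed by $U$. We regard $\mathfrak m(x)=\ip{\rho(x)u}u/\|u\|^2$ as a function on edges.

The edges whose far endpoint is at distance $m$ from $o$ form one $K$-orbit and two $I$-orbits. The first $I$-orbit has $p^{m-1}$ elements, in the branch of the base edge, and the second has $p^m$. Since $u$ has zero $K$-average, $\mathfrak m$ sums to zero over each $K$-orbit, and also around each vertex of $Go$. So its values on the two $I$-orbits are $y_m$ and $-y_m/p$, where $y_1=1$ and $y_{2j}=-py_{2j+1}$. Put $z_j=p^jy_{2j+1}$. The matrix coefficient of $v$ has the same form, with $y_m=(-1/p)^{m-1}$. As $\vol(I)=1/(p+1)$, we get
\begin{equation}\label{tree}
\alpha_p=\frac1p\sum_{m\ge1}(-1)^{m-1}y_m=\frac1p\Bigl(z_0+(p+1)\sum_{j\ge1}p^{-j}z_j\Bigr).
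\end{equation}
In particular, a term $\beta'^{\,j}$ in $z_j$ contributes $(1+\beta')/(p-\beta')$ to $\alpha_p$.

For $j\ge0$, the $U$-orbit of the edge $\bt(p^{-j})I$ consists of this edge and, for each $i\ge1$, of $(p-1)p^{i-1}$ edges with value $y_{2j+2i}$. The stabilizer of the edge in $U$ has volume $p^{2j}$. Hence
\[
A_j:=p^{-j}\int_{\Q_p}\mathfrak m(\bn(b)\bt(p^{-j}))\,db=z_j-(p-1)\sum_{i>j}z_i,\qquad A_j-A_{j+1}=z_j-pz_{j+1}.
\]
By \eqref{Uint}, the $A_j$ are proportional to the Fourier coefficients of $|M_u|^2$ on the unit circle. The recursion determines $(z_j)$ up to a multiple of $(p^{-j})$. By Casselman's asymptotics for matrix coefficients \cite{Cas}, for large $j$ the sequence $y_{2j+1}$ involves only the exponents of $\tp_U\otimes\omega_U$. By (W2), $|a|^2$ is not among them, so $z_j$ has no term in $p^{-j}$.

If $c\ge1$, then $A_j$ is proportional to $\beta^j$ (with $0^0=1$), and $\beta\ne1/p$. Thus $z_j=\beta^j$, and
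\begin{equation}\label{St1}
\alpha_p=\frac{1+\beta}{p-\beta}.
\end{equation}
This formula also covers the exceptional case, where $\beta=1/p$. For $c=1$ and odd $p$ it agrees with \cite[\S7]{PV1}.

If $c=0$ and $\beta_1\neq\beta_2$, partial fractions show that $A_j$ is proportional to $\frac{1+\beta_1}{1-\beta_1}\beta_1^j-\frac{1+\beta_2}{1-\beta_2}\beta_2^j$. Using $p\beta_1\beta_2=1$ and $z_0=1$, we find
\[
z_j=\frac{\beta_1(1-\beta_2^2)\beta_2^j-\beta_2(1-\beta_1^2)\beta_1^j}{(\beta_1-\beta_2)(1+p^{-1})}.
\]
When $\beta_1=\beta_2$, the limits of these expressions give $A_j$ and $z_j$. Then \eqref{tree} yields
\begin{equation}\label{St0}
\alpha_p=p^{-1}(1-p^{-2})L(p^{-1}).
\end{equation}

Finally, $(1-p^{-2})E_p(g)=(1+p^{-1})^{-1}$. The Euler factor $L_p(f\otimes\Ad(g),k)$ is $L(1)L(p^{-1})$ if $c\ge1$, and $L(p^{-1})$ if $c=0$. By \eqref{Ef}, \eqref{St1} and \eqref{St0}, identity \eqref{Cp} holds with $C_p=(p+1)^2/p$ if $c\ge1$. If $c=0$, it holds with
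\[
C_p=p(1-\beta_1^2)(1-\beta_2^2)=(p+1)^2p^{-1}-a_f(p)^2p^{1-2k}.
\]

\section{Local periods at primes of type P and Sc}\label{s:psc}

Let $\chi_p$ be the central character of $\tau$.

\subsection{Type P}
Here $e\ge\max(n,c-n)$. We realize $\tau$ as induced from $(\chi_1,\chi_2)$ with $\chi_1$ unramified. Then $v|_K$ is supported on $K_0(p^n)$, where it equals $\chi_p(d)$, with $d$ the lower right entry.

Let $u\in\cU(\tp)$. Invariance under $U(\Z_p)$ gives $\lambda_\xi(u(1))=0$ for $\xi\notin-1/4t+\Z_p$. Since $p\mid t$, every element of this coset is $-a^2/4t$ for some $a\in1+2t\Z_p$. For such $a$ we have $u(a)=u(1)$, and $u$ is an eigenvector of $\bt(a)$. Hence $|\lambda_\xi(u(1))|=|R_u(1)|$ on the whole coset. Equivariance also gives $\|u(r)\|=\|u(1)\|$ for every unit $r$. Therefore
\[
\|u\|^2=\kappa|R_u(1)|^2.
\]
In particular $\cU(\tp^-)=0$ and $\dim\cU(\tp^+)\le1$.

For existence, apply Lemma \ref{theta} ii) with $j=n$ and $\phi=\mathbf 1_{1+p^n\Z_p}\in\omega_0$. We have $\phi(-1)=0$, because no character has conductor $2$. By \eqref{lower} and $e\ge n$, the vector $h_\phi\otimes\phi$ is fixed by $U^-(p^n\Z_p)$. It is also fixed by $\bt(1+p^n\Z_p)$. Let $u$ be its projection to the $\chi_p(d)$-eigenspace of $K_0(p^n)$. By the Iwahori factorization, $u$ is an average over upper triangular matrices. So $u$ is supported on $\Z_p^\times$, and $R_u(1)=\vol(1+p^n\Z_p,d^\times a)\,\lambda(h_\phi)\ne0$.

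For this $u$ we have $\int_{U\backslash G}R_u\bar v=\vol(K_0(p^n))R_u(1)$ and $\|v\|^2=\vol(K_0(p^n))$. Then \eqref{square} gives
\[
\alpha_p=\vol(K_0(p^n))=\frac1{(p+1)p^{n-1}}.
\]
Since $(1-p^{-2})E_p(g)=1$, this proves \eqref{Cp}.

\subsection{Type Sc}
By (W4), we need only consider $\tp=\tp^{\epsilon_p}$ and a generator $\iota$ of $\mathrm{Hom}_G(\tau,\rho)$. We work in the Kirillov model of $\tau$, where $v=\mathbf 1_{\Z_p^\times}$.

\begin{lemma}
If $e>\max(c,n,4)$, then $\iota(v)\in\tp\otimes\omega_0$.
\end{lemma}
\begin{proof}
Let $V'\subset\tau$ be the space of vectors fixed by $U(p^n\Z_p)$, that is, of functions supported in $p^{-n}\Z_p$. It contains $v$ and $\tau(\bw)v$. It is stable under $U$, and under $\bt(a)$ for $|a|\ge1$. So it suffices to show that the $U$-stable subspace $\mathcal Y=\{\iota(v')(1):v'\in V'\}$ of $\tp$ is zero. Indeed, $\iota(v)$ and $\rho(\bw)\iota(v)$ then vanish for $|r|\ge1$.

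We have $\lambda_\xi(\mathcal Y)=0$ unless $\xi\in-1/4t+p^{-n}\Z_p$. As $e>n$, these $\xi$ lie in
\[
\Xi=\{-a^2/4t:a\in1+2p\Z_p\}.
\]
If $\tp=\tp^-$, then $\lambda_\xi=0$ on $\Xi$, and we are done.

Let $\tp=\tp^+$. Apply Lemma \ref{theta} ii) with $m=\max(c,4)$, $j=m-e$ and $\phi=\mathbf 1_{1+2p\Z_p}$, and write $h=h_\phi$. Then $h$ is an eigenvector of $\bt(1+2p\Z_p)$, so $\lambda_\xi(h)\ne0$ for all $\xi\in\Xi$. By \eqref{lower}, $h$ is fixed by $U^-(p^{m-e}\Z_p)$.

Let $\eta$ be a character of $1+2p\Z_p$, and let $i\ge\ord_p(2p)$ be minimal such that $\eta$ is trivial on $1+p^i\Z_p$. Put $m'=\max(m,2i)$ and $v_\eta=\iota^*(h\otimes\eta\phi)$, where $\iota^*\colon\rho\to\tau$ is the adjoint of $\iota$. Then $v_\eta$ is fixed by $U^-(p^{m'-e}\Z_p)$, and $\bt(1+2p\Z_p)$ acts on it by $\eta$.

Expand $v_\eta$ in the functions $\mu\mathbf 1_{p^l\Z_p^\times}$, with $\mu$ a character, and let $n_\mu$ be the conductor exponent of $\tau\otimes\mu^{-1}$. The element $\bw$ maps such a function to one supported on $p^{-l-n_\mu}\Z_p^\times$ \cite[\S2]{JL}. Hence every term that occurs satisfies
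\[
l\le m'-e-n_\mu.
\]
We have $n_\mu\ge n$ by minimality. Moreover, for each term that occurs, the central character of $\tau\otimes\mu^{-1}$ restricts to $\eta^{-1}$ on $1+2p\Z_p$. The conductor exponent of a supercuspidal representation is at least twice that of its central character \cite[Proposition 3.4]{Tu}. So $n_\mu\ge2i$ if $\eta\ne1$, while $m'=m$ if $\eta=1$. In both cases
\[
l\le\max(m-n,0)-e<-n.
\]

Thus every $v_\eta$ is orthogonal to $V'$. The functions $\eta\phi$ span $\mathcal S(1+2p\Z_p)$, so $\mathcal Y$ is orthogonal to $h$. As $\mathcal Y$ is $U$-stable, Fourier inversion in (W3) gives $\lambda_\xi(h')\overline{\lambda_\xi(h)}=0$ for all $h'\in\mathcal Y$ and all $\xi$. Hence $\mathcal Y=0$.
\end{proof}

It remains to decide when $\iota(v)\neq0$, and to compute $\alpha_p$. Let $H\subset\Q_p^\times$ be the common kernel of the characters $\mu$ with $\tau\otimes\mu\simeq\tau$, and let $s_\tau$ be its index. The irreducible constituents of $\tau|_G$ are pairwise inequivalent, and they are the spaces of functions supported on the cosets of $H$. By (W4), $\iota$ is non-zero on exactly one of them, say $\tau_0$. So $\iota(v)\ne0$ if and only if the coset of $\tau_0$ meets $\Z_p^\times$.

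The unramified quadratic character is a self-twist of $\tau$ if and only if $n$ is even \cite[\S20]{BH}. If $n$ is odd, every coset therefore meets $\Z_p^\times$. If $n$ is even, exactly the cosets of even valuation do. Replacing $t$ by $tb$ conjugates $\rho$ by $\diag(b,1)^{\pm1}$, which translates the coset of $\tau_0$ by $b^{\pm1}$. So for even $n$ exactly one parity of $e$ gives $\iota(v)\ne0$, whatever the unit part of $t$.

Suppose that $u=\iota(v)\ne0$, and let $v_0$ be the component of $v$ in $\tau_0$. Then $\|v_0\|^2/\|v\|^2$ is $1/s_\tau$ for odd $n$, and $2/s_\tau$ for even $n$. Schur orthogonality gives
\[
\alpha_p=\frac{\|v_0\|^2}{\|v\|^2\,d(\tau_0)},
\]
where $d$ denotes the formal degree.

Let $d(\tau)$ be the formal degree for the measure with $\vol(\PGL_2(\Z_p))=1$, and put $J=[\Q_p^\times:\Q_p^{\times2}]$. The function $|\ip{\tau(x)v_0}{v_0}|^2$ is supported on $J/s_\tau$ cosets of the image of $G$ in $\PGL_2(\Q_p)$. These contribute equally to its integral, and the image of $K$ has volume $2/J$. Hence $d(\tau_0)=2d(\tau)/s_\tau$.

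For minimal $\tau$, and for every $p$, the formal degree is known \cite{Ca}:
\[
d(\tau)=\begin{cases}(p-1)p^{n/2-1}&\text{if $n$ is even},\\ \frac12(p^2-1)p^{(n-3)/2}&\text{if $n$ is odd}.\end{cases}
\]
So $\alpha_p^{-1}=(p-1)p^{n/2-1}$ for even $n$, and $\alpha_p^{-1}=(p^2-1)p^{(n-3)/2}$ for odd $n$. Since $(1-p^{-2})E_p(g)=1-p^{-1}$, identity \eqref{Cp} follows. This completes the proof of Proposition \ref{local}.

\section{The local period at the archimedean place}\label{s:inf}

For $\delta\in\frac12\Z$ with $\delta>0$, let $\sigma_\delta$ be the unitary representation of lowest weight $\delta+1/2$. In the Kirillov model, $\sigma_\delta\otimes\omega_\infty$ acts on $L^2(\R_{>0}\times\R,d\xi\,dr)$. The product of the two lowest weight vectors is
\[
u_0=\xi^{(2\delta-1)/4}e^{-2\pi m},\qquad m=\xi+r^2/4t.
\]
Put $u_\nu=P^\delta_\nu(r,tm)\,u_0$. This is a lowest weight vector of weight $\delta+1+\nu$, which is the infinitesimal form of the modularity of the operators in \cite[\S3]{EZ}. By the homogeneity of $P_\nu^\delta$, replacing $u_0$ by $u_\nu$ in the product of a holomorphic form and a theta series multiplies each term $q^{\xi+r^2/4t}$ by $P_\nu^\delta(r,tm)$.

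If $\ell\ge k$, take $\delta=k$, so that $\sigma_\delta=\tp_\infty$. Let $\bu_\infty$ be the product of $u_\nu$ and the archimedean component of $\overline{g^\natural}$. If $\ell<k$, take $\delta=\ell+1/2$, so that $\sigma_\delta\subset\bar\tau_\infty$ is generated by the component of $\overline{g^\natural}=y^{\ell+1}g^*$. Let $\bu_\infty$ be the product of $u_\nu$ and the highest weight vector of $\tp_\infty$. In both cases $\bu$ is normalized so that $u_0$ in place of $u_\nu$ gives the vector attached to $\varphi\otimes\overline{g^\natural}$.

\begin{proposition}\label{arch}
With $\mathcal P$ as in Section \ref{s:main},
\[
\mathcal Q(\bu)=\frac3\pi\mathcal P,\qquad\frac{\|u_\nu\|^2}{\|u_0\|^2}=\Bigl(\frac t{4\pi}\Bigr)^\nu\frac{\nu!\,(2\delta)_\nu}{(\delta)_\nu},\qquad\alpha_\infty=\frac{4\pi^2}{\delta+\nu}.
\]
\end{proposition}
\begin{proof}
The first identity follows from the description of $u_\nu$ above, since $\SL_2(\Z)\backslash\mathcal H$ has area $\pi/3$ and $[\SL_2]$ has volume $1$.

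For the second, put $r=2\sqrt{tm}\,x$ with $|x|<1$. Then $P_\nu^\delta(r,tm)=(tm)^{\nu/2}\frac{\nu!}{(\delta)_\nu}C_\nu^\delta(x)$, where $C_\nu^\delta$ is the classical Gegenbauer polynomial. The measure $|u_0|^2d\xi\,dr$ becomes a constant times $m^\delta e^{-4\pi m}(1-x^2)^{\delta-1/2}dm\,dx$. Relative to $\nu=0$, the integral over $m$ contributes $(t/4\pi)^\nu(\delta+1)_\nu$. The integral of $(C_\nu^\delta)^2$ contributes $\frac\delta{\delta+\nu}\frac{(2\delta)_\nu}{\nu!}$. Multiplying these by $(\nu!/(\delta)_\nu)^2$ gives the claim.

For the third, $\bu_\infty$ is the product of a lowest weight vector of weight $\delta+1+\nu$ and the conjugate of another one. Its normalized matrix coefficient at $x$ is therefore $\cosh(d/2)^{-2(\delta+1+\nu)}$, where $d$ is the hyperbolic distance from $i$ to $xi$. Hence
\[
\alpha_\infty=\pi\cdot2\pi\int_0^\infty\cosh(d/2)^{-2(\delta+1+\nu)}\sinh d\;\mathrm dd=\frac{4\pi^2}{\delta+\nu}.\qedhere
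\]
\end{proof}

\begin{thebibliography}{GKZ}
\bibitem[Ag]{Ag} U. Agrawal, \emph{Central values of degree six $L$-functions: the case of Hilbert modular forms}, J. Number Theory (2023).
\bibitem[AD]{AD} P. Anamby, S. Das, \emph{Pullbacks of Saito--Kurokawa lifts of square-free levels, their non-vanishing and the $L^2$-mass}, arXiv:2505.08660.
\bibitem[At]{At} H. Atobe, \emph{The local theta correspondence and the local Gan--Gross--Prasad conjecture for the symplectic-metaplectic case}, Math. Ann. 371 (2018).
\bibitem[BM]{BM} E. M. Baruch, Z. Mao, \emph{Central value of automorphic $L$-functions}, Geom. Funct. Anal. 17 (2007).
\bibitem[BS]{BS} R. Berndt, R. Schmidt, \emph{Elements of the representation theory of the Jacobi group}, Birkh\"auser, 1998.
\bibitem[BH]{BH} C. Bushnell, G. Henniart, \emph{The local Langlands conjecture for $\GL(2)$}, Springer, 2006.
\bibitem[Ca]{Ca} H. Carayol, \emph{Repr\'esentations cuspidales du groupe lin\'eaire}, Ann. Sci. \'Ecole Norm. Sup. 17 (1984).
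\bibitem[Cas]{Cas} W. Casselman, \emph{Introduction to the theory of admissible representations of $p$-adic reductive groups}, notes, 1995.
\bibitem[Ch]{Ch} S.-Y. Chen, \emph{Pullback formulae for nearly holomorphic Saito--Kurokawa lifts}, arXiv:1806.09467.
\bibitem[CC]{CC} S.-Y. Chen, Y. Cheng, \emph{On Deligne's conjecture for certain automorphic $L$-functions for $\GL(3)\times\GL(2)$}, arXiv:1806.09767.
\bibitem[CG]{CG} F. Cl\'ery, V. Gritsenko, \emph{The Siegel modular forms of genus $2$ with the simplest divisor}, arXiv:0812.3962.
\bibitem[EZ]{EZ} M. Eichler, D. Zagier, \emph{The theory of Jacobi forms}, Birkh\"auser, 1985.
\bibitem[GG]{GG} W. T. Gan, N. Gurevich, \emph{Restrictions of Saito--Kurokawa representations}, Contemp. Math. 488 (2009).
\bibitem[GS]{GS} W. T. Gan, G. Savin, \emph{Representations of metaplectic groups I}, Compos. Math. 148 (2012).
\bibitem[GT]{GT} W. T. Gan, S. Takeda, \emph{A proof of the Howe duality conjecture}, J. Amer. Math. Soc. 29 (2016).
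\bibitem[GKZ]{GKZ} B. Gross, W. Kohnen, D. Zagier, \emph{Heegner points and derivatives of $L$-series II}, Math. Ann. 278 (1987).
\bibitem[Ic]{Ic} A. Ichino, \emph{Pullbacks of Saito--Kurokawa lifts}, Invent. Math. 162 (2005).
\bibitem[JL]{JL} H. Jacquet, R. P. Langlands, \emph{Automorphic forms on $\GL(2)$}, Lecture Notes in Math. 114, 1970.
\bibitem[Ma]{Ma} I. G. Macdonald, \emph{Spherical functions on a group of $p$-adic type}, Ramanujan Institute, 1971.
\bibitem[MV]{MV} P. Michel, A. Venkatesh, \emph{The subconvexity problem for $\GL_2$}, Publ. Math. IH\'ES 111 (2010).
\bibitem[PV1]{PV1} A. Pal, C. de Vera-Piquero, \emph{Pullbacks of Saito--Kurokawa lifts and a central value formula for degree $6$ $L$-series}, arXiv:1804.02352.
\bibitem[PV2]{PV2} A. Pal, C. de Vera-Piquero, \emph{Automorphic $\SL_2$-periods and the subconvexity problem for $\GL_2\times\GL_3$}, arXiv:2001.03186.
\bibitem[P1]{P1} D. Prasad, \emph{Trilinear forms for representations of $\GL(2)$ and local $\epsilon$-factors}, Compos. Math. 75 (1990).
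\bibitem[P2]{P2} D. Prasad, \emph{Relating invariant linear form and local epsilon factors via global methods}, Duke Math. J. 138 (2007).
\bibitem[Qi]{Qi} Y. Qiu, \emph{Periods of Saito--Kurokawa representations}, Int. Math. Res. Not. (2014).
\bibitem[SZ]{SZ} N.-P. Skoruppa, D. Zagier, \emph{Jacobi forms and a certain space of modular forms}, Invent. Math. 94 (1988).
\bibitem[Tu]{Tu} J. Tunnell, \emph{On the local Langlands conjecture for $\GL(2)$}, Invent. Math. 46 (1978).
\bibitem[W1]{W1} J.-L. Waldspurger, \emph{Correspondance de Shimura}, J. Math. Pures Appl. 59 (1980).
\bibitem[W2]{W2} J.-L. Waldspurger, \emph{Correspondances de Shimura et quaternions}, Forum Math. 3 (1991).
\bibitem[Xu]{Xu} H. Xue, \emph{Central values of degree six $L$-functions}, J. Number Theory 203 (2019).
\end{thebibliography}
\end{document}
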